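\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{warning}[theorem]{Warning}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Conn}{\operatorname{Conn}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

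\begin{document}

\title{$q$-connections and Frobenius lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the category of $q$-connections on a smooth $\Z$-algebra is, up to equivalence over $\Z[[q-1]]$, independent of the choice of coordinates. This was conjectured by Scholze and was known after inverting $2$. After adjoining $q^{1/2}$ we construct equivalences which are canonical and symmetric monoidal. An example on the affine line shows that this fails without the square root. The proofs compare the Frobenius lifts of two coordinate systems one prime at a time and glue along a fracture square.
\end{abstract}

\tableofcontents

\section{Introduction}

The $q$-derivative $f\mapsto (f(qx)-f(x))/(qx-x)$ deforms the usual derivative, but it refers to the coordinate $x$. We ask how much of this coordinate is remembered by the resulting theory of linear differential equations over $\Z$.

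Let $R$ be a smooth $\Z$-algebra. A \emph{framing} $x=(x_1,\dots,x_d)$ of $R$ is an \'etale map $\Z[x_1,\dots,x_d]\to R$. It determines $\Z[[q-1]]$-algebra automorphisms $\gamma_i$ of $R[[q-1]]$, congruent to the identity modulo $(q-1)x_i$, with $\gamma_i(x_i)=qx_i$ and $\gamma_i(x_j)=x_j$ for $j\neq i$. Put $\nabla_i=(\gamma_i-1)/((q-1)x_i)$.

\begin{definition}[{$q$-connections, compare \cite[\S7]{Scholze}}]\label{def:conn}
A $q$-connection on a $(q-1)$-adically complete $R[[q-1]]$-module $M$ consists of commuting $\Z[[q-1]]$-linear maps $\nabla_i\colon M\to M$ such that
\[
\nabla_i(fm)=\gamma_i(f)\nabla_i(m)+\nabla_i(f)m .
\]
We write $\Conn(R,x)$ for the resulting category, and $\Conn^{\mathrm{fp}}(R,x)$ for the full subcategory where $M$ is finite projective. Both are symmetric monoidal under the completed tensor product over $R[[q-1]]$, with
\[
\nabla_i=\nabla_i\otimes1+1\otimes\nabla_i+(q-1)x_i\,\nabla_i\otimes\nabla_i .
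\]
\end{definition}

The objects killed by $q-1$ are the modules with integrable connection on $R$, whatever the framing. Scholze conjectured that the category $\Conn^{\mathrm{fp}}(R,x)$ is itself independent of $x$ \cite[Conjecture 7.5]{Scholze}. The corresponding statement for $q$-de Rham cohomology is a theorem of Bhatt and Scholze in the $p$-adic setting \cite[\S16]{Prisms}. For $p$-complete $q$-connections satisfying a nilpotence condition, independence follows from their interpretation as crystals, see \cite{Chatz,MT,GLQ}. The closest earlier result is due to Chatzistamatiou \cite{Chatz}, who patches the $p$-adic equivalences and obtains a global equivalence after inverting $2$. As far as we know, the conjecture has remained open over $\Z$. Our first theorem inverts no prime and assumes no nilpotence:

\begin{theorem}[Theorem \ref{thm:A}]\label{intro:A}
For any two framings $x$ and $y$ of $R$ there is a $\Z[[q-1]]$-linear equivalence $\Conn(R,x)\simeq\Conn(R,y)$. It restricts to an equivalence $\Conn^{\mathrm{fp}}(R,x)\simeq\Conn^{\mathrm{fp}}(R,y)$ and reduces to the identity modulo $q-1$.
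\end{theorem}

\subsection*{How canonical can the equivalence be?}

A theory without coordinates should provide more: the equivalences should compose coherently and respect tensor products. This is possible after adjoining a square root of $q$, that is, after replacing $\Z[[q-1]]$ by $\Z[[q^{1/2}-1]]$ in Definition \ref{def:conn}.

\begin{theorem}[Theorem \ref{thm:B}]\label{intro:B}
Over $\Z[[q^{1/2}-1]]$ there are canonical symmetric monoidal equivalences $F_{x,y}\colon\Conn(R,x)\to\Conn(R,y)$ which preserve finite projective objects. They satisfy the cocycle condition and commute with \'etale base change.
\end{theorem}

If $2$ is invertible in $R$, the same proof works over $\Z[[q-1]]$. In general it cannot, so the prime $2$ is a real obstruction:

\begin{theorem}[Theorem \ref{thm:C}]\label{intro:C}
Let $R=\Z[x]$ and $y=x+1$. There is no $\Z[[q-1]]$-linear monoidal equivalence $\Conn(R,x)\simeq\Conn(R,y)$ whose restriction to the objects killed by $q-1$ is isomorphic to the identity.
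\end{theorem}

\begin{warning}
The equivalences of Theorem \ref{intro:A} involve choices, and Theorem \ref{intro:C} concerns all complete modules. We do not decide whether a monoidal equivalence over $\Z[[q-1]]$ could exist on finite projective objects alone, or whether there is a natural non-monoidal choice in Theorem \ref{intro:A}.
\end{warning}

\subsection*{Where do Frobenius lifts enter?}

Our strategy is borrowed from H\"ubner's work on animated $\lambda$-rings \cite{Huebner}. There, a $\lambda$-structure is a family of Frobenius lifts, each compatible with the remaining operators. Rationally the congruences disappear, at $p$ one is left with a single Frobenius lift and a commuting action, and a fracture square assembles the global statement. We use this pattern, though none of the theorems of \cite{Huebner}. All our Frobenius lifts live on torsion-free rings, so that animation is not needed.

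A framing gives a Frobenius lift on each $p$-completion of $R[[q-1]]$, and the $\gamma_i$ commute with it. Rationally, the $q$-derivatives of all framings lie in one and the same ring of differential operators. We look for an operator $\Theta$ conjugating the integral structure of $x$ into that of $y$, and we specify it by its value on a $q$-exponential. For instance, let $R=\Z[y]$ and $x=y-1$. The Adams operations $\psi^k(y)=y^k$ give the closed formula
\begin{equation}\label{eq:intro}
\Theta\Big(\sum_{m\ge0}\frac{x^m\eta^m}{[m]_q!}\Big)=\exp\Big(\sum_{k\ge1}\frac{(1-q)^k\,\psi^k(x)\,\eta^k}{k\,(1-q^k)}\Big),
\end{equation}
so that $\Theta=1-\frac12(q-1)x\,\partial_x^2+\cdots$.

The use of $\lambda$-operations to produce $q$-divided powers is due to Pridham \cite{Pridham}. Gluing $p$-adic and rational data already appears in this subject in \cite{Chatz} and, for the $q$-de Rham complex, in \cite{Wagner}.

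\subsection*{More details on the role of the square root}

At a primitive $p^s$-th root of unity, the image of the $s$-th iterate of Frobenius commutes with all $q$-derivatives; compare \cite{GLQ2}. We single out those $\Theta$ which match these central elements for the two framings. Such an operator is unique up to an integral unit, and this gives both the cocycle condition and the compatibility with tensor products.

To construct one, we correct \eqref{eq:intro} by a Witt vector whose contribution has to converge. This requirement was suggested by Zink's ring of Witt vectors with finitely many nonzero nilpotent components \cite{Zink}. Exactly one family of terms diverges, and only for $p=2$. It can be cancelled using $q^{1/2}$, and it is the obstruction in Theorem \ref{intro:C}.

\subsection{Organisation of the paper}

Section \ref{sec:orders} translates the problem into one about differential operators, and Section \ref{sec:exp} sets up a symbol calculus for them. In Section \ref{sec:frob} we solve the problem at a single prime. The fracture square of Section \ref{sec:fracture} then yields Theorem \ref{intro:A}. Theorems \ref{intro:B} and \ref{intro:C} are proved in Sections \ref{sec:canonical} and \ref{sec:obstruction}.

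\subsection{Background and Notation}

We treat both base rings at once. Let $A=\Z[[\e]]$ and $u=1+\e$, and let $q=u$ or $q=u^2$. Modules are complete for the $\e$-adic topology. Put $\varpi=1-q$ and $[n]_q=(q^n-1)/(q-1)$. We add superscripts, as in $\nabla^x_i$, to specify a framing.

For a prime $p$, we write $v$ for the $p$-adic valuation, $R_p$ for the $p$-completion of $R$, and $B=R_p[[\e]]$. For a finite set of variables $\eta=(\eta_i)$, put
\[
S=R_p\langle\eta\rangle[[\e]],\qquad \SSS=R_p\langle\eta\rangle[1/p][[\e]],
\]
where $R_p\langle\eta\rangle$ is the $p$-completion of $R[\eta]$. Inside $R_p[1/p][[\e,\eta]]$ we have $S=\SSS\cap B[[\eta]]$.

A framing $y$ determines the Frobenius lift $\varphi_y$ of $B$ with $\varphi_y(y_j)=y_j^p$ and $\varphi_y(u)=u^p$. It preserves $R_p$ and commutes with the $\gamma^y_j$. Hence, for $n=p^s$ and $f\in B$,
\begin{equation}\label{eq:horizontal}
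(\gamma^y_j-1)\varphi_y^s(f)=(q^n-1)\,y_j^n\,\varphi_y^s(\nabla^y_jf).
\end{equation}

For $n=p^s>1$ let $\Phi_n=[p]_{q^{n/p}}$. The ring $\Z_p[[\e]]/\Phi_n$ is the ring of integers of a cyclotomic extension of $\Q_p$, in which $q$ is a primitive $n$-th root of unity.

\begin{observation}\label{obs:division}
If $v(k)=s$, then $q^k-1$ is a unit multiple of $\varpi\Phi_p\cdots\Phi_{p^s}$ in $\Z_p[[\e]]$, and these factors are pairwise comaximal after inverting $p$. Each of them, and each $y_j$, is a non-zero-divisor on $B$ and on $B/p$. Therefore the quotient of $B$ by any product of such elements is $p$-torsion free. In particular:
\begin{enumerate}
\item If $b\in B[1/p]$ and $(q^k-1)b\in B$, then $b\in B$.
\item An element of $B$ or of $B[1/p]$ which is divisible by $\varpi,\Phi_p,\dots,\Phi_{p^s}$ is divisible by $q^k-1$.
\end{enumerate}
\end{observation}

We use the following form of a classical lemma, with $\varphi=\varphi_y$.

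\begin{lemma}[Dieudonn\'e--Dwork, \cite{Dwork}]\label{lem:dwork}
Let $g=\sum_{\alpha\ne0}g_\alpha\eta^\alpha$ with $g_\alpha\in R_p[1/p][[\e]]$. Then $\exp(g)\in B[[\eta]]$ if and only if $g_\alpha-\frac1p\varphi(g_{\alpha/p})\in B$ for all $\alpha$. Here $g_{\alpha/p}=0$ if $p\nmid\alpha$.
\end{lemma}

In one variable, this says that $\exp(\pm\sum_kw_k\eta^k/k)$ is integral if and only if $(w_k)_{k\geq1}$ is a \emph{Dwork sequence}: $w_k\in B$ and $w_{pk}\equiv\varphi(w_k)\bmod p^{v(k)+1}$ for all $k$.

\section{Rings of $q$-differential operators}\label{sec:orders}

\begin{definition}
Let $V$ be a complete $\e$-torsion free $A$-module. A \emph{lattice} in $V$ is a complete submodule $L$ with $L\cap\e V=\e L$. Its \emph{reduction} is its image in $V/\e V$.
\end{definition}

\begin{observation}\label{obs:lattice}
Two lattices $L\subseteq L'$ with the same reduction are equal, by successive approximation.
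\end{observation}

\begin{notation}
Let $D$ be the ring of operators on $R$ generated by $R$ and its derivations. For any framing, the monomials $\partial^\alpha$ form an $R$-basis of $D$. Let $D_p$ be its $p$-completion, and put
\[
\DD=D_\Q[[\e]],\qquad \DD_p=D_p[1/p][[\e]].
\]
None of these rings depends on a framing. Taylor's formula exhibits $\nabla_i$ as an element of $\DD$:
\begin{equation}\label{eq:taylor}
\nabla_i=\sum_{m\ge1}(-\varpi x_i)^{m-1}\frac{\partial_i^m}{m!}.
\end{equation}
\end{notation}

\begin{lemma}\label{lem:orders}
Let $x$ be a framing and $\eta=(\eta_1,\dots,\eta_d)$.
\begin{enumerate}
\item The assignment $\sum a_\alpha\eta^\alpha\mapsto\sum a_\alpha\nabla^\alpha$ defines $A$-linear bijections $R_\Q[\eta][[\e]]\to\DD$ and $\SSS\to\DD_p$.
\item The images $D^x$ of $R[\eta][[\e]]$ and $D^x_p$ of $S$ are subalgebras. They are lattices with reductions $D$ and $D_p$.
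\item For $p>N$ we have $D^x_p\equiv D_p[[\e]]\bmod\e^N\DD_p$.
\item An element of $\DD$ lies in $D^x$ if and only if its image in $\DD_p$ lies in $D_p^x$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $\e^N$, formula \eqref{eq:taylor} gives $\nabla_i=\partial_i+\e K_i$ with $K_i\in\frac1{N!}D[\e]$. So all the $\nabla^\alpha$ lie in $(N!)^{-N}D[\e]$ modulo $\e^N$, and the sums in (1) converge. Since $\nabla^\alpha\equiv\partial^\alpha\bmod\e$, successive approximation proves (1). Part (2) follows from (1) and the relation $\nabla_if=\gamma_i(f)\nabla_i+\nabla_i(f)$. For $p>N$ the $K_i$ are $p$-integral, which gives (3). Part (4) follows from (1), because an element of $R_\Q$ which lies in every $R_p$ lies in $R$.
\end{proof}

Thus $\Conn(R,x)$ is the category of complete left $D^x$-modules.

\begin{definition}[Intertwiners]
An \emph{intertwiner} from $x$ to $y$ is an element $\Theta\in1+\e\DD$ with $\Theta D^x\Theta^{-1}=D^y$. A \emph{$p$-adic intertwiner} is an element $\Theta\in1+\e\DD_p$ with $\Theta D_p^x\Theta^{-1}=D_p^y$. We call $\Theta$ \emph{normalised} if it sends the function $1$ to $1$. We write $\iota(P)=\Theta P\Theta^{-1}$.
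\end{definition}

\begin{construction}\label{con:functor}
An intertwiner determines the bimodule $\PP=D^y\Theta=\Theta D^x$ and the functor
\[
F\colon\Conn(R,x)\to\Conn(R,y),\qquad M\mapsto\PP\otimes_{D^x}M .
\]
This functor is transport of structure along the isomorphism $\iota\colon D^x\to D^y$. Hence it is an $A$-linear equivalence, and $F(M)/\e=M/\e$ as $D$-modules.

A complete $R[[\e]]$-module $M$ is finite projective if and only if it is $\e$-torsion free and $M/\e$ is finite projective over $R$, as one sees by lifting an idempotent. So $F$ and its inverse preserve finite projective objects.
\end{construction}

\section{$q$-exponentials}\label{sec:exp}

Fix a prime $p$. The ring $\DD_p$ acts on $R_p[1/p][[\e,\eta]]$, on each coefficient of $\eta$ separately. It commutes with multiplication by $\eta_i$, with the substitution $\gamma_i^\eta\colon\eta_i\mapsto q\eta_i$, and with $\nabla_i^\eta=(1-\gamma^\eta_i)/(\varpi\eta_i)$.

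\begin{definition}
An \emph{$x$-line} is a unit $E\in R_p[1/p][[\e,\eta]]$ such that $\nabla_j^xE\in SE$ and $\nabla^\eta_iE\in SE$ for all $i$ and $j$. For $n=p^s>1$, its \emph{norms} are
\[
\Nm_{i,n}(E)=(\gamma_i^\eta)^n(E)/E\ \in\ S/\Phi_n .
\]
\end{definition}

If $E$ is an $x$-line, the Leibniz rule shows that $SE$ is stable under $D_p^x$ and the $\nabla_i^\eta$. Consequently $\SSS E$ is stable under $\DD_p$. Also $\gamma_i^\eta(E)/E\in1+\varpi S$. Products of $x$-lines are $x$-lines, and norms are multiplicative.

\begin{construction}
For $d$ variables $\eta$, put
\begin{equation}\label{eq:Ex}
E_x=\prod_{i=1}^d\sum_{m\ge0}\frac{x_i^m\eta_i^m}{[m]_q!}=\exp\Big(\sum_{i=1}^d\sum_{k\ge1}\frac{\varpi^kx_i^k\eta_i^k}{k(1-q^k)}\Big).
\end{equation}
The two expressions agree because both have constant term $1$ and satisfy $\gamma_i^\eta E_x=(1-\varpi x_i\eta_i)E_x$. We have $\nabla^x_iE_x=\eta_iE_x$ and $\nabla_i^\eta E_x=x_iE_x$. So $E_x$ is an $x$-line, and
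\[
\Nm_{i,n}(E_x)=\prod_{j<n}(1-q^j\varpi x_i\eta_i)=1-\varpi^nx_i^n\eta_i^n .
\]
By Lemma \ref{lem:orders}, the map $P\mapsto PE_x$ is a bijection $\DD_p\to\SSS E_x$. In particular, every element of $(1+\e\SSS)E_x$ equals $\Theta E_x$ for a unique $\Theta\in1+\e\DD_p$.
\end{construction}

\begin{lemma}\label{lem:transport}
Let $\Theta$ be a $p$-adic intertwiner from $x$ to $y$, and let $E$ be an $x$-line. Then $\Theta E\in(1+\e\SSS)E$ is a $y$-line, and $\Theta(SE)=S\cdot\Theta E$.
\end{lemma}

\begin{proof}
The operator $\Theta$ is an automorphism of $\SSS E$ which is the identity modulo $\e$. So $\Theta(SE)$ and $S\cdot\Theta E$ are lattices in $\SSS E$ with the same reduction. For $a=\sum a_\alpha\eta^\alpha\in S$ we have
\[
a\cdot\Theta E=\Theta\Big(\sum_\alpha\eta^\alpha\,\iota^{-1}(a_\alpha)E\Big),
\]
and the sum converges $(p,\e)$-adically in $SE$. Thus the two lattices agree, by Observation \ref{obs:lattice}. The first one is stable under $D^y_p$ and the $\nabla_i^\eta$, so $\Theta E$ is a $y$-line.
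\end{proof}

\begin{proposition}[Recognising intertwiners]\label{prop:criterion}
Let $\Theta\in1+\e\DD_p$ and $\E=\Theta E_x$. Then $\Theta$ is a $p$-adic intertwiner from $x$ to $y$ if and only if $\E$ is a $y$-line. In this case $P\mapsto P\E$ is a bijection $\DD_p\to\SSS\E$ which identifies $D^y_p$ with $S\E$.
\end{proposition}

\begin{proof}
One direction is Lemma \ref{lem:transport}. Suppose that $\E$ is a $y$-line. The map $P\mapsto P\Theta E_x$ is a bijection onto $\SSS E_x=\SSS\E$. The lattices $D_p^y\E\subseteq S\E$ both reduce to $R_p\langle\eta\rangle\exp(\sum x_i\eta_i)$, so they are equal. Since
\[
\iota(\nabla_i^x)\E=\eta_i\E\qquad\text{and}\qquad\iota(x_i)\E=\nabla_i^\eta\E,
\]
the operators $\iota(\nabla^x_i)$ and $\iota(x_i)$ lie in $D_p^y$.

We show by induction on $N\geq1$ that $\iota(R)\subseteq D_p^y+\e^N\DD_p$. This is clear for $N=1$. Given the claim for $N$, write $\iota(f)=Q_f+\e^Nr_f$ with $Q_f\in D^y_p$. The class of $r_f\bmod\e$ in $D_p[1/p]/D_p$ is well defined. It is a derivation in $f$ with values in this $R$-bimodule, and it vanishes on the $x_i$.

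Let $I$ be the kernel of $R\otimes_\Z R\to R$. The derivation corresponds to an $R\otimes R$-linear map $I\to D_p[1/p]/D_p$ which kills the ideal $J$ generated by the $x_i\otimes1-1\otimes x_i$. The ideal $I$ is finitely generated, and every element of the target has finite order as a differential operator. So the map kills some $I^m$. As $x$ is \'etale, $I=J+I^m$, and the derivation vanishes. This completes the induction.

By continuity we get $\iota(D_p^x)\subseteq D_p^y$. These lattices have the same reduction, so they are equal.
\end{proof}

The norms record the effect of an intertwiner at roots of unity.

\begin{lemma}\label{lem:norms}
Let $\Theta$ be a $p$-adic intertwiner, let $n=p^s>1$, and let $\sigma\in B$.
\begin{enumerate}
\item Suppose $\iota(x_j^n)\equiv\sigma\bmod\Phi_nD_p^y$. If $E$ is an $x$-line with $\Nm_{i,n}(E)=1-\varpi^nx_j^n\eta_i^n$, then $\Nm_{i,n}(\Theta E)=1-\varpi^n\sigma\eta_i^n$.
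\item If $\Nm_{i,n}(\Theta E_x)=1-\varpi^n\sigma\eta_i^n$, then $\iota(x_i^n)\equiv\sigma\bmod\Phi_nD_p^y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Nm_{i,n}(E)=1-\varpi^nx_j^n\eta_i^n$. By Lemma \ref{lem:transport},
\[
(\gamma_i^\eta)^n\Theta E=\Theta\big((\gamma_i^\eta)^nE\big)\equiv\big(1-\varpi^n\eta_i^n\,\iota(x_j^n)\big)\Theta E\mod\Phi_nS\cdot\Theta E .
\]
This proves (1). For (2), note that $\varpi$ and $\eta_i$ are non-zero-divisors on $S/\Phi_n$. Hence $(\iota(x_i^n)-\sigma)\Theta E_x\in\Phi_nS\cdot\Theta E_x$, and we apply Proposition \ref{prop:criterion}.
\end{proof}

\begin{proposition}[Lines are determined by their norms]\label{prop:rigid}
Let $E$ and $E'$ be $y$-lines with constant term $1$ in $\eta$, and suppose that $E'\in\SSS E$. If $\Nm_{i,n}(E)=\Nm_{i,n}(E')$ for all $i$ and all $n=p^s>1$, then $E'\in SE$.
\end{proposition}

\begin{proof}
Put $U=E'/E$ and $\log U=\sum g_\alpha\eta^\alpha$. We have $\gamma_i^\eta(U)/U\in1+\varpi S$, so the coefficients $c_{i,\alpha}=(q^{\alpha_i}-1)g_\alpha$ of its logarithm lie in $\varpi B[1/p]$.

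Fix $\alpha\neq0$ and choose $i$ with $\alpha_i\ne0$. For $n=p^s>1$ dividing $\alpha_i$, the coefficient of $\eta^\alpha$ in $\log((\gamma_i^\eta)^n(U)/U)$ is $[n]_{q^{\alpha_i}}c_{i,\alpha}$. This is congruent to $nc_{i,\alpha}$ modulo $\Phi_n$, and it vanishes modulo $\Phi_n$ by hypothesis. By Observation \ref{obs:division}(2), $c_{i,\alpha}$ is divisible by $q^{\alpha_i}-1$ in $B[1/p]$. Thus $g_\alpha\in B[1/p]$ for all $\alpha$.

Lemma \ref{lem:dwork} applied to $\gamma_i^\eta(U)/U$ gives
\[
(q^{\alpha_i}-1)\big(g_\alpha-\tfrac1p\varphi(g_{\alpha/p})\big)=c_{i,\alpha}-\tfrac1p\varphi(c_{i,\alpha/p})\in B .
\]
By Observation \ref{obs:division}(1) we may drop the first factor. A second application of Lemma \ref{lem:dwork} gives $U\in B[[\eta]]\cap\SSS=S$.
\end{proof}

\section{Intertwiners via Frobenius lifts}\label{sec:frob}

Fix a prime $p$ and framings $x$ and $y$. From now on $\varphi=\varphi_y$.

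\begin{definition}
A sequence $w=(w_k)_{k\ge1}$ in $B$ is \emph{admissible} for $X\in R_p$ if the following conditions hold.
\begin{enumerate}
\item[(W1)] It is a Dwork sequence.
\item[(W2)] We have $w_k\in\varpi B$ and $(\gamma^y_j-1)w_k\in\varpi(q^k-1)y_jB$ for all $j$ and $k$.
\item[(W3)] The one-variable series
\[
G(w;\eta)=\sum_{k\geq1}\frac{w_k\,\eta^k}{k(1-q^k)}
\]
lies in $\SSS$ and is congruent to $X\eta$ modulo $\e$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:admissible}
Let $w^{(i)}$ be admissible for $x_i$, where $1\le i\le d$. There is a normalised $p$-adic intertwiner $\Theta$ from $x$ to $y$ with
\[
\Theta E_x=\exp\Big(\sum_iG(w^{(i)};\eta_i)\Big).
\]
Its norms satisfy $\Nm_{i,n}(\Theta E_x)=\exp\big(-\sum_{l\geq1}w^{(i)}_{nl}\eta_i^{nl}/l\big)$ in $(B/\Phi_n)[1/p][[\eta]]$.
\end{proposition}

\begin{proof}
Call the exponential $\E$. By (W3) and \eqref{eq:Ex} we have $\E\in(1+\e\SSS)E_x$. So $\E=\Theta E_x$ for a unique $\Theta\in1+\e\DD_p$, and $\Theta(1)=1$ by comparing constant terms. The series $\nabla_j^y\E$ and $\nabla_i^\eta\E=\Theta(x_iE_x)$ lie in $\SSS\E$. By Proposition \ref{prop:criterion}, it suffices to show that they lie in $B[[\eta]]\E$.

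We have $\gamma_i^\eta(\E)/\E=\exp(-\sum_kw^{(i)}_k\eta_i^k/k)$, which is integral by (W1). By (W2) it is congruent to $1$ modulo $\varpi\eta_i$ after inverting $p$. By Observation \ref{obs:division}, this congruence holds integrally. So $\nabla_i^\eta\E\in B[[\eta]]\E$.

Similarly, $\gamma_j^y(\E)/\E$ is a product of series $\exp(\sum_kw'_k\eta_i^k/k)$, where
\[
w'_k=(\gamma_j^y-1)w^{(i)}_k/(1-q^k)\in\varpi y_jB .
\]
Since $\gamma_j^y$ commutes with $\varphi$, we have
\[
(1-q^{pk})\big(w'_{pk}-\varphi(w'_k)\big)=(\gamma^y_j-1)\big(w^{(i)}_{pk}-\varphi(w^{(i)}_k)\big)\in p^{v(k)+1}B .
\]
So $w'$ is a Dwork sequence. As before, $\gamma_j^y(\E)/\E$ is integral and congruent to $1$ modulo $\varpi y_j$.

Finally, the logarithm of $(\gamma_i^\eta)^n(\E)/\E$ is $-\sum_k[n]_{q^k}w^{(i)}_k\eta_i^k/k$. Modulo $\Phi_n$, the factor $[n]_{q^k}$ equals $n$ if $n\mid k$ and $0$ otherwise. This gives the norms.
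\end{proof}

\begin{construction}\label{con:naive}
For $X\in R_p$ and $k=k'p^s$ with $p\nmid k'$, put
\[
w^\circ_k(X)=\varpi^k\,\varphi^s(X)^{k'} .
\]
This sequence is admissible for $X$. Indeed, $\varphi(\varpi)\equiv\varpi^p\bmod p$ implies $\varphi(\varpi)^k\equiv\varpi^{pk}\bmod p^{s+1}$, which gives (W1). Condition (W2) follows from \eqref{eq:horizontal}. Condition (W3) holds because the $k$-th term of $G$ is divisible by $\e^{k-1}$ and the first term is $X\eta$.

Let $\Theta_p^\circ$ be the $p$-adic intertwiner attached to the sequences $w^\circ(x_i)$. The terms with $p\nmid k$ agree with those of \eqref{eq:Ex}, so $\Theta^\circ_p\equiv1\bmod\e^{p-1}$.
\end{construction}

\begin{remark}
If $R=\Z[y_1,\dots,y_d]$, the Frobenius lifts come from the Adams operations $\psi^k(y_j)=y_j^k$ of a $\lambda$-structure on $R$. The same argument shows that $w_k=\varpi^k\psi^k(X)$ is admissible at all primes at once. By Lemma \ref{lem:orders}(4) this gives a global intertwiner, as in \eqref{eq:intro}. For general $R$ the Frobenius lifts exist only after completion, and we have to glue.
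\end{remark}

\section{A fracture square}\label{sec:fracture}

Since $D$ is torsion free, the square
\[
\begin{tikzcd}
D\ar[r]\ar[d] & \prod_pD_p\ar[d]\\
D_\Q\ar[r] & \big(\prod_pD_p\big)_\Q
\end{tikzcd}
\]
is both a pullback and a pushout of abelian groups. In other words, $D_\Q/D=\bigoplus_pD_p[1/p]/D_p$.

\begin{proposition}[Gluing]\label{prop:glue}
For each prime $p$, let $\Theta_p$ be a normalised $p$-adic intertwiner from $x$ to $y$ with $\Theta_p\equiv1\bmod\e^{p-1}$. There is a normalised intertwiner $\Theta$ with $\Theta\in(1+\e D_p^y)\Theta_p$ for all $p$. Moreover, $D^y\Theta$ is the set of elements of $\DD$ which lie in $D_p^y\Theta_p$ for all $p$.
\end{proposition}

\begin{proof}
The lattice $L_p=D_p^y\Theta_p$ has reduction $D_p$. We construct $\Theta^{(N)}\in1+\e D_\Q[\e]$ which lies in $L_p+\e^N\DD_p$ for all $p$, starting from $\Theta^{(1)}=1$.

Write $\Theta^{(N)}=l_p+\e^Nr_p$ with $l_p\in L_p$. The class of $r_p\bmod\e$ in $D_p[1/p]/D_p$ is well defined. It vanishes for large $p$, because then $\Theta^{(N)}\in D_p[\e]$ and $L_p\equiv D_p[[\e]]\bmod\e^{N+1}$ by Lemma \ref{lem:orders}(3). By the fracture square, a single $r\in D_\Q$ represents all these classes. Put $\Theta^{(N+1)}=\Theta^{(N)}-\e^Nr$.

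The limit $\Theta\in1+\e\DD$ lies in every $L_p$, so $\Theta=Q_p\Theta_p$ with $Q_p\in1+\e D_p^y$. Hence $\Theta$ is a $p$-adic intertwiner for all $p$. By Lemma \ref{lem:orders}(4), it is an intertwiner and $D^y\Theta$ has the stated description. Finally, $\Theta(1)=Q_p(1)$ lies in $1+\e R_p[[\e]]$ for all $p$, hence in $1+\e R[[\e]]$. We replace $\Theta$ by $\Theta(1)^{-1}\Theta$.
\end{proof}

\begin{theorem}[Independence of the framing]\label{thm:A}
For any two framings $x$ and $y$ of $R$ there is an $A$-linear equivalence $\Conn(R,x)\simeq\Conn(R,y)$ which reduces to the identity modulo $\e$ and restricts to an equivalence on finite projective objects.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:glue} to the operators $\Theta_p^\circ$ of Construction \ref{con:naive}, and then use Construction \ref{con:functor}.
\end{proof}

\section{Canonical intertwiners}\label{sec:canonical}

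Let $n=p^s>1$. By \eqref{eq:horizontal}, the elements $\varphi_y^s(f)$ with $f\in R_p$ are central in $D^y_p/\Phi_n$.

\begin{definition}
A normalised $p$-adic intertwiner from $x$ to $y$ is \emph{Frobenius compatible} if
\[
\iota(\varphi_x^s(f))\equiv\varphi_y^s(f)\mod\Phi_{p^s}D^y_p
\]
for all $s\ge1$ and $f\in R_p$.
\end{definition}

\begin{observation}\label{obs:compatible}
This property is stable under composition. By centrality, it is also stable under left multiplication by units $Q\in1+\e D^y_p$ with $Q(1)=1$.

It suffices to check the congruence for $f=x_1,\dots,x_d$. Indeed, both sides are ring homomorphisms from $R$ to the centre of $D_p^y/\Phi_{p^s}$, and they agree modulo $(p,\e)$. As $D_p^y/\Phi_{p^s}$ is $(p,\e)$-adically separated and $x$ is \'etale, they agree on $R$ once they agree on the $x_i$. They then agree on $R_p$ by continuity.
\end{observation}

\begin{proposition}[Uniqueness]\label{prop:unique}
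If $\Theta$ and $\Theta'$ are Frobenius compatible $p$-adic intertwiners from $x$ to $y$, then $D_p^y\Theta=D_p^y\Theta'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:norms}(1), the $y$-lines $\Theta E_x$ and $\Theta'E_x$ have the same norms. Propositions \ref{prop:rigid} and \ref{prop:criterion} give $\Theta'E_x\in S\cdot\Theta E_x=D_p^y\Theta E_x$. So $\Theta'\in D^y_p\Theta$, and the claim follows by symmetry.
\end{proof}

For existence we have to change the norms in Construction \ref{con:naive}. The next construction is stated in the generality needed for Section \ref{sec:obstruction}.

\begin{construction}\label{con:correction}
A \emph{tower} is a sequence $X_\bullet=(X_t)_{t\ge1}$ in $B$ with $X_{t+1}\equiv\varphi(X_t)\bmod p^t$. For $t\ge0$, put
\[
\nu_t=\varpi^{p^t}+q^{p^t}-1 .
\]
Then $\nu_t$ is divisible by $\varpi$ and by $p$, and $\nu_{t+1}\equiv\varphi(\nu_t)\bmod p^{t+1}$. For a tower $X_\bullet$, an integer $t\geq1$ and a positive integer $a$ divisible by $p$, put
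\[
b_{a,t}=\frac{X_t^a-X_{t+1}^{a/p}}{p^{v(a)}},\qquad T_{a,t}=[p^{v(a)}]_{q^{p^t}}\;\nu_t^a\;b_{a,t}.
\]
Finally, define
\[
c_k(X_\bullet)=\sum_{t=1}^{v(k)-1}T_{k/p^t,\,t}.
\]
This depends only on $X_1,\dots,X_{v(k)}$, and it vanishes if $v(k)\le1$.
\end{construction}

\begin{lemma}\label{lem:correction}
The elements $c_k=c_k(X_\bullet)$ form a Dwork sequence in $\varpi B$. For $k=k'p^s$ with $p\nmid k'$, and for $1\le j\le s$, we have
\[
c_k\equiv\varpi^k\big(X_j^{k/p^j}-X_s^{k'}\big)\mod\Phi_{p^j}.
\]
\end{lemma}

\begin{proof}
Put $\delta_t=(X_{t+1}-X_t^p)/p\in B$. Since $X_{t+1}^p\equiv\varphi(X_t)^p\bmod p^{t+1}$, the $\delta_t$ again form a tower. Now
\[
b_{a,t}=\big(X_t^a-(X_t^p+p\delta_t)^{a/p}\big)/p^{v(a)}
\]
is a polynomial in $X_t$ and $\delta_t$ with integer coefficients. So $(b_{a,t})_t$ is a tower as well.

We have $\nu_{t+1}^a\equiv\varphi(\nu_t)^a\bmod p^{t+1+v(a)}$, and $\nu_t^a$ is divisible by $p^a$, hence by $p^{v(a)+1}$. It follows that
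\[
T_{a,t+1}\equiv\varphi(T_{a,t})\mod p^{v(a)+t+1}\qquad\text{and}\qquad T_{a,1}\equiv0\mod p^{v(a)+1}.
\]
Summing over $a$ gives $c_{pk}\equiv\varphi(c_k)\bmod p^{v(k)+1}$.

Work modulo $\Phi_{p^j}$. For $t<j$ we have $[p^{s-t}]_{q^{p^t}}=0$. For $t\ge j$ we have $[p^{s-t}]_{q^{p^t}}=p^{s-t}$ and $\nu_t=\varpi^{p^t}$. Therefore
\[
c_k\equiv\varpi^k\sum_{t=j}^{s-1}\big(X_t^{k/p^t}-X_{t+1}^{k/p^{t+1}}\big),
\]
and the sum telescopes.
\end{proof}

\begin{proposition}[Existence]\label{prop:exist}
Suppose that $p$ is odd or that $q=u^2$. There is a Frobenius compatible $p$-adic intertwiner $\Theta_p$ from $x$ to $y$ with $\Theta_p\equiv1\bmod\e^{p-1}$.
\end{proposition}

\begin{proof}
Let $X\in R_p$ and take the tower $X_t=\varphi^t(X)$. Then $b_{a,t}=\varphi^t(b_a)$, where $b_a=(X^a-\varphi(X)^{a/p})/p^{v(a)}\in R_p$. For $p=2$, put
\[
z_k=-2\,(q^k-1)(u^{2^t}-1)\,\varphi^t(b_2)\qquad\text{if }k=2^{t+1}\text{ with }t\ge0 .
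\]
Put $z_k=0$ in all other cases. We claim that
\[
w_k=w_k^\circ(X)+c_k(X_\bullet)+z_k
\]
is admissible for $X$.

For (W1), use Lemma \ref{lem:correction} and note that $z_2\equiv0\bmod2$ and $z_{2k}=\varphi(z_k)$ for $k\ge2$. For (W2), formula \eqref{eq:horizontal} shows that $(\gamma_j^y-1)T_{a,t}$ is a multiple of
\[
[p^{v(a)}]_{q^{p^t}}\cdot\varpi\cdot(q^{p^t}-1)\,y_j,
\]
which is a unit multiple of $\varpi(q^{ap^t}-1)y_j$. The condition is clear for $z_k$.

It remains to check (W3). Let $k=ap^t=k'p^s$. The contribution of $T_{a,t}$ to the coefficient of $\eta^k$ in $G(w;\eta)$ is
\begin{equation}\label{eq:contribution}
\frac{\nu_t^a\;b_{a,t}}{k\,(1-q^{p^t})\,[k']_{q^{p^s}}},
\end{equation}
where $[k']_{q^{p^s}}$ is a unit of $\Z_p[[\e]]$. This is divisible by $\e^{a-1}$, and $a\geq p$. The contribution of $z_k$ is divisible by $\e$. So $G(w;\eta)\equiv X\eta\bmod\e$.

To show that $G(w;\eta)\in\SSS$, fix $N$ and work modulo $\e^N$. Only the finitely many $a\le N$ contribute, and for each of them we need the contributions to tend to zero as $t\to\infty$. There is a constant $C$, depending on $N$, such that $u^{p^t}-1$ and $q^{p^t}-1$ are divisible by $p^{t-C}$ modulo $\e^N$. For $p^t>N$, the expression \eqref{eq:contribution} is congruent to
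\[
-\frac{(q^{p^t}-1)^{a-1}\,b_{a,t}}{k\,[k']_{q^{p^s}}}.
\]
Its valuation is at least $(a-1)(t-C)-t-v(a)$, which tends to infinity if $a\ge3$. The only remaining case is $a=p=2$. There we add the contribution of $z_k$ and use $q=u^2$:
\[
\frac{-(q^{2^t}-1)+2(u^{2^t}-1)}{2^{t+1}}\;b_{2,t}=-\frac{(u^{2^t}-1)^2}{2^{t+1}}\;b_{2,t}.
\]
The valuation is now at least $2(t-C)-t-1$, which also tends to infinity. This proves the claim.

Apply Proposition \ref{prop:admissible} with $X=x_1,\dots,x_d$. The resulting intertwiner $\Theta_p$ is congruent to $1$ modulo $\e^{p-1}$. For $n=p^j>1$, Lemma \ref{lem:correction} gives
\[
w^{(i)}_{nl}\equiv\big(\varpi^n\varphi^j(x_i)\big)^l\mod\Phi_n .
\]
So $\Nm_{i,n}(\Theta_pE_x)=1-\varpi^n\varphi^j(x_i)\eta_i^n$. By Lemma \ref{lem:norms}(2) and Observation \ref{obs:compatible}, $\Theta_p$ is Frobenius compatible.
\end{proof}

For the rest of this section we assume that $q=u^2$ or that $2\in R^\times$. In the second case $R_2=0$, and there is no condition at $2$.

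\begin{construction}\label{con:canonical}
By Propositions \ref{prop:exist} and \ref{prop:glue} and Observation \ref{obs:compatible}, there is a normalised intertwiner $\Theta$ from $x$ to $y$ which is Frobenius compatible at every prime. By Proposition \ref{prop:unique} and Lemma \ref{lem:orders}(4), the bimodule
\[
\PP_{x,y}=D^y\Theta\subseteq\DD
\]
does not depend on the choice of $\Theta$. We write $F_{x,y}=\PP_{x,y}\otimes_{D^x}(-)$.
\end{construction}

\begin{notation}
Let $\DD^{(2)}=(D_\Q\otimes_{R_\Q}D_\Q)[[\e]]$, where the tensor product uses the two left module structures. We view $P\otimes P'$ as the bidifferential operator $(f,g)\mapsto P(f)P'(g)$. Then $\DD$ acts on the left by postcomposition, and it acts on the right by precomposition in either argument. For $P\in\DD$, let $\Delta P$ be the operator $(f,g)\mapsto P(fg)$.

The completed tensor products $D^x\hot D^x$ and $\PP_{x,y}\hot\PP_{x,y}$ over $R[[\e]]$ are lattices in $\DD^{(2)}$ with reduction $D\otimes_RD$. By the Leibniz rule, postcomposition with the $\nabla^x_i$ and the $\nabla^y_i$, respectively, gives their tensor product $q$-connections.
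\end{notation}

\begin{lemma}\label{lem:tensor}
We have $\Theta\circ(D^x\hot D^x)=\PP_{x,y}\hot\PP_{x,y}$ inside $\DD^{(2)}$.
\end{lemma}

\begin{proof}
Write
\[
\Delta\Theta=\sum_{\alpha,\beta}a_{\alpha\beta}\,(\nabla^y)^\alpha\Theta\otimes(\nabla^y)^\beta\Theta,
\]
with unique $a_{\alpha\beta}\in R_\Q[[\e]]$ tending to zero $\e$-adically. We first show that $a_{\alpha\beta}\in R[[\e]]$.

Fix $p$ and use $2d$ variables $(\eta,\eta')$. Let $E=E_x(\eta)E_x(\eta')$, and let $\E=\Theta E_x(\eta)$ and $\E'=\Theta E_x(\eta')$. By Lemma \ref{lem:norms}(1), the $y$-lines $\Theta E$ and $\E\E'$ have the same norms. Both have constant term $1$ and lie in $(1+\e\SSS)E$. So $\Theta E\in S\E\E'$ by Proposition \ref{prop:rigid}. Now consider the map
\[
\SSS\to\SSS\E\E',\qquad\sum r_{\alpha\beta}\,\eta^\alpha\eta'^\beta\mapsto\sum r_{\alpha\beta}\,\big((\nabla^y)^\alpha\E\big)\big((\nabla^y)^\beta\E'\big).
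\]
It sends $S$ into $S\E\E'$. Reducing modulo $\e$ shows that it is bijective and sends $S$ onto $S\E\E'$. It takes $\sum a_{\alpha\beta}\eta^\alpha\eta'^\beta$ to $\Theta E$. Hence $a_{\alpha\beta}\in R_p[[\e]]$ for all $p$, as required.

Thus $\Delta\Theta\in\PP_{x,y}\hot\PP_{x,y}$. For $P,P'\in D^x$, the operator $\Theta\circ(P\otimes P')$ is the precomposition of $\Delta\Theta$ with $(P,P')$. As $\PP_{x,y}$ is a right $D^x$-module, the left side of the lemma is contained in the right side. Both are lattices with the same reduction.
\end{proof}

\begin{theorem}[Canonical equivalences]\label{thm:B}
Suppose that $q=u^2$ or that $2\in R^\times$. The functors $F_{x,y}$ are $A$-linear symmetric monoidal equivalences which reduce to the identity modulo $\e$ and restrict to equivalences on finite projective objects. There are canonical monoidal isomorphisms
\[
F_{x,x}\simeq\mathrm{id},\qquad F_{y,z}\circ F_{x,y}\simeq F_{x,z},
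\]
which are unital and associative. The functors commute with base change along \'etale maps $R\to R'$.
\end{theorem}

\begin{proof}
Write $F=F_{x,y}$ and $\PP=\PP_{x,y}$. The assertions on reduction and on finite projective objects are in Construction \ref{con:functor}. Frobenius compatibility holds for $1$ and is stable under composition. Therefore $\PP_{x,x}=D^x$ and $\PP_{y,z}\cdot\PP_{x,y}=\PP_{x,z}$ inside $\DD$. Multiplication in $\DD$ provides the unital and associative isomorphisms.

If $L$ is a $D^x$-stable lattice in a $\DD$-module, the action map identifies $F(L)$ with $\PP L=\Theta L$. For the unit object $R[[\e]]=D^x(1)\subseteq R_\Q[[\e]]$, this gives $F(R[[\e]])=D^y\Theta(1)=R[[\e]]$. Lemma \ref{lem:tensor} gives
\[
F(D^x\hot D^x)=F(D^x)\hot F(D^x),
\]
compatibly with the right actions of the two copies of $D^x$.

Modulo each power of $\e$, the bifunctors $F(M\hot M')$ and $F(M)\hot F(M')$ preserve colimits in both variables. They are therefore obtained by tensoring their values at $(D^x,D^x)$ with $M\otimes_AM'$. So the displayed equality extends to a natural isomorphism $F(M\hot M')\simeq F(M)\hot F(M')$. For the same reason, the unit, associativity and symmetry constraints, as well as compatibility with composition, can be checked when all arguments equal $D^x$. There each map involved is the identity of a submodule of the module of multidifferential operators, or a permutation of the arguments. Hence all the diagrams commute.

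Finally, let $R\to R'$ be \'etale, and give $R'$ the induced framings. Differential operators extend uniquely to $R'$. The image of $\Theta$ is a $p$-adic intertwiner for all $p$ by Proposition \ref{prop:criterion}, and it is Frobenius compatible by Observation \ref{obs:compatible}. So it generates the canonical bimodule of $R'$. This gives the compatibility with base change.
\end{proof}

\section{The obstruction at the prime $2$}\label{sec:obstruction}

In this section $q=u$ and $p=2$. We take $R=\Z[x]$ and $y=x+1$, so that $B=\Z_2\langle y\rangle[[\e]]$, and $\eta$ is a single variable. We show that a monoidal equivalence cannot avoid the divergent terms with $a=2$ in \eqref{eq:contribution}.

\begin{lemma}\label{lem:morita}
Let $F\colon\Conn(R,x)\to\Conn(R,y)$ be an $A$-linear monoidal equivalence whose restriction to the objects killed by $\e$ is isomorphic to the identity. Then there are an intertwiner $\Theta$ and elements $\sigma_s\in\Z_2\langle y^{2^s}\rangle[[\e]]$, for $s\geq1$, with
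\[
\iota(x^{2^s})\equiv\sigma_s\mod\Phi_{2^s}D_2^y .
\]
\end{lemma}

\begin{proof}
Put $\PP=F(D^x)$. The functor $F$ preserves monomorphisms and cokernels. So $\PP$ is $\e$-torsion free, and $\PP/\e\simeq F(D)\simeq D$ as a $D$-bimodule. Hence $\PP$ is a free $D^y$-module on a lift of $1\in D$. Right multiplication on $D^x$ induces an $A$-algebra map $\iota\colon D^x\to D^y$. It is the identity modulo $\e$, and so it is an isomorphism.

The map $\iota$ extends to an automorphism of $\DD=\lim_N(D^x/\e^N)_\Q$. All derivations of the Weyl algebra $D_\Q$ are inner \cite[4.6.8]{Dixmier}. By successive approximation, $\iota$ is conjugation by some $\Theta\in1+\e\DD$. By continuity, $\Theta$ is also a $2$-adic intertwiner.

Let $n=2^s>1$, and let $\zeta$ be the image of $q$ in $A/\Phi_n=\Z_2[\zeta]$. The cokernel of $\Phi_n$ on the unit object of $\Conn(R,x)$ is $\mathbf 1^x_n=\Z_2[\zeta]\langle x\rangle$. Since $\nabla x^m=[m]_\zeta x^{m-1}$, its endomorphism ring is $\Z_2[\zeta]\langle x^n\rangle$. The same holds for $y$, and $F(\mathbf 1_n^x)\simeq\mathbf 1^y_n$. So $F$ takes the endomorphism $x^n$ of $\mathbf 1^x_n$ to some element $\bar\sigma_s\in\Z_2[\zeta]\langle y^n\rangle$.

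Consider the object $M=D^x/\Phi_n\simeq\mathbf 1_n^x\hot M$. As $F$ is monoidal, it takes multiplication by $x^n$ on $M$ to multiplication by $\bar\sigma_s$ on $F(M)=D^y/\Phi_n$. On the other hand, $x^n$ is central in $D^x/\Phi_n$. So this endomorphism of $M$ is right multiplication by $x^n$, which $F$ takes to right multiplication by $\iota(x^n)$. Thus $\iota(x^n)=\bar\sigma_s$ in $D^y/\Phi_n$. We let $\sigma_s$ be a lift of $\bar\sigma_s$.
\end{proof}

\begin{notation}
Let $\Theta$ and $\sigma_s$ be as in Lemma \ref{lem:morita}, and put $\E=\Theta E_x$. As $\Theta$ has finite order modulo each power of $\e$, the series
\[
G=\log\big(\E/\Theta(1)\big)=\sum_{k\ge1}\frac{w_k\,\eta^k}{k(1-q^k)}
\]
lies in $\Q[y,\eta][[\e]]$. This equation defines the $w_k$. Since $\E$ is a $y$-line,
\[
\gamma^\eta(\E)/\E=\exp\Big(-\sum_kw_k\eta^k/k\Big)\in1+\varpi S .
\]
So $w$ is a Dwork sequence in $\varpi B$. Write $W_s=w_{2^s}$. Lemma \ref{lem:norms}(1) gives $\Nm_{1,2^j}(\E)=1-\varpi^{2^j}\sigma_j\eta^{2^j}$. Taking logarithms, as in the proof of Proposition \ref{prop:admissible}, we find
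\begin{equation}\label{eq:W}
W_s\equiv\varpi^{2^s}\sigma_j^{2^{s-j}}\mod\Phi_{2^j}\qquad(1\le j\le s).
\end{equation}

For a tower $X_\bullet$, put $\widetilde W_0=0$ and $\widetilde W_s=\nu_sX_s+c_{2^s}(X_\bullet)$ for $s\ge1$. The element $\widetilde W_s\in\varpi B$ depends only on $X_1,\dots,X_s$. By Lemma \ref{lem:correction} and the divisibility of $\nu_s$ by $2$, we have $\widetilde W_{s+1}\equiv\varphi(\widetilde W_s)\bmod2^{s+1}$ and
\begin{equation}\label{eq:Wtilde}
\widetilde W_s\equiv\varpi^{2^s}X_j^{2^{s-j}}\mod\Phi_{2^j}\qquad(1\le j\le s).
\end{equation}
\end{notation}

\begin{lemma}\label{lem:tower}
There is a tower $X_\bullet$ with $X_s\in\Z_2\langle y^{2^s}\rangle[[\e]]$ and $X_s\equiv\sigma_s\bmod\Phi_{2^s}$ for all $s\geq 1$.
\end{lemma}

\begin{proof}
Take $X_1=\sigma_1$. Let $s\ge2$ and $m=2^{s-1}$, and suppose that $X_1,\dots,X_{s-1}$ have been chosen. Extend them provisionally to a tower by $X_{t+1}=\varphi(X_t)$ for $t\ge s-1$, and put $e_j=W_j-\widetilde W_j$.

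By \eqref{eq:W}, \eqref{eq:Wtilde} and Observation \ref{obs:division}, we can write
\[
e_{s-1}=(q^m-1)f,\qquad e_s=(q^m-1)g,\qquad f,g\in B .
\]
The congruence $e_s\equiv\varphi(e_{s-1})\bmod2^s$ gives $g\equiv\Phi_{2m}\varphi(f)\bmod2^s$. Modulo $\Phi_{2m}$ we have $q^m-1=-2$, so $e_s$ is divisible by $2^{s+1}$ in $B/\Phi_{2m}$. In this ring
\[
e_s=\varpi^{2m}\big(\sigma_s-\varphi(X_{s-1})\big),
\]
and $\varpi^{2m}$ is $4$ times a unit. Hence $\sigma_s-\varphi(X_{s-1})$ is divisible by $2^{s-1}$ modulo $\Phi_{2m}$. It is a series in $y^{2m}$. So we can choose $X_s\in\Z_2\langle y^{2m}\rangle[[\e]]$ with $X_s\equiv\varphi(X_{s-1})\bmod2^{s-1}$ and $X_s\equiv\sigma_s\bmod\Phi_{2m}$.
\end{proof}

\begin{theorem}[The square root is necessary]\label{thm:C}
Let $R=\Z[x]$ and $y=x+1$. Over $\Z[[q-1]]$ there is no linear monoidal equivalence $\Conn(R,x)\simeq\Conn(R,y)$ whose restriction to the objects killed by $q-1$ is isomorphic to the identity.
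\end{theorem}

\begin{proof}
Suppose that there is one, and take the tower of Lemma \ref{lem:tower}. We show that for every $m=2^{s-1}\ge2$, the coefficient of $\e\,y^m\eta^{2m}$ in $G$ lies in $\frac12+\Z_2$. This contradicts the fact that $G$ is a polynomial in $\eta$ modulo $\e^2$.

By \eqref{eq:W}, \eqref{eq:Wtilde} and Observation \ref{obs:division}, we have
\[
W_s-\widetilde W_s=(1-q^{2^s})f_s,\qquad f_s\in B,\qquad f_{s+1}\equiv\varphi(f_s)\mod2^{s+1}.
\]
Since $\varphi(\e)\equiv2\e\bmod\e^2$, induction shows that the coefficient of $\e$ in $f_s$ is divisible by $2^s$. The coefficient of $\eta^{2m}$ in $G$ is
\[
\frac{f_s}{2^s}+\frac{\nu_sX_s}{2m(1-q^{2m})}+\sum_{t=1}^{s-1}\frac{\nu_t^{a}\,b_{a,t}}{2m(1-q^{2^t})},\qquad a=2^{s-t}.
\]
We determine the coefficient of $\e\,y^m$ in each term.
\begin{enumerate}
\item In the first term it lies in $\Z_2$.
\item The second term is a series in $y^{2m}$ and contributes nothing.
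\item The terms with $t\le s-2$ have $a\geq4$. They are divisible by $\e^3$ and contribute nothing.
\item For $t=s-1$ we have $\nu_t\equiv m\e$ and $1-q^m\equiv-m\e$ modulo $\e^2$. So this term is congruent modulo $\e^2$ to
\[
-\frac{\e}{2}\,b_{2,s-1}=-\frac{\e}{4}\big(X_{s-1}^2-X_s\big).
\]
\end{enumerate}
Write $X_{s-1}\equiv\alpha+\beta y^m+\cdots\bmod\e$, a series in $y^m$. As $X_s$ is a series in $y^{2m}$, the contribution of (4) is $-\alpha\beta/2$. Finally, $\iota$ is the identity modulo $\e$ and $\Phi_m\in(2,\e)$. Hence
\[
X_{s-1}\equiv\sigma_{s-1}\equiv x^m\equiv1+y^m\mod(2,\e).
\]
So $\alpha$ and $\beta$ are odd, and the total coefficient lies in $\frac12+\Z_2$.
\end{proof}

\end{document}
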